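# The third term of the symmetry-projected Weyl expansion for non-smooth billiards

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove a three-term Weyl expansion for the levels belonging to each irreducible representation of the finite symmetry group of a Dirichlet or Neumann billiard. The dimension is arbitrary. The boundary need only be Lipschitz with a slope of bounded variation, so every convex billiard is covered. At this regularity the third term appears to be new even for the total spectrum. Its coefficient is explicit, and it corrects Pavloff's formula when a mirror contains an edge. The remainder estimate cannot be improved. The cube and the icosahedron serve as illustrations.

PACS number: 03.65.Sq

---

Level statistics and trace formulae are studied one symmetry class at a time, and both require the mean level density of that class. For billiards, Pavloff [1] obtained three terms of this density in three dimensions and two terms in the plane. He used a formal image expansion in the manner of Balian and Bloch [2], and allowed non-smooth boundaries. For the total spectrum, a third term has been proved for smooth boundaries [3,4], polygons and polyhedra [5,6], and curvilinear polygons [7]. For general Lipschitz or convex billiards, the best results we know stop at two terms [8–10].

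We consider a bounded open set $\mathcal B\subset\mathbb R^d$, $d\ge2$, and the operator $H=-\Delta$ with Dirichlet ($\epsilon=-1$) or Neumann ($\epsilon=+1$) conditions. We call $\mathcal B$ *admissible* if near each boundary point it coincides, in suitable orthonormal coordinates, with
$$\Omega_f=\{(y,z):z>f(y)\},$$
where $f$ is Lipschitz and its Hessian $D^2f$ is a locally finite measure. After a cutoff we may take $f$ to be defined on all of $\mathbb R^{d-1}$. Convex domains, $C^{1,1}$ domains and piecewise $C^2$ Lipschitz domains are admissible. Edges may be curved, re-entrant or dense in the boundary.

We use the following facts on functions of bounded variation [11, Chs. 2–3], where $\mathcal H^{d-2}$ denotes Hausdorff measure. For $\mathcal H^{d-2}$-almost every $y$, and hence for $|D^2f|$-almost every $y$, the magnified graphs
$$f_{y,h}(v)=\frac{f(y+hv)-f(y)}h$$
converge as $h\to0$ to a function $f_*$, with gradients converging in $L^1_{\rm loc}$. There are two cases:

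- At *regular* points, $f_*$ is linear, with slope denoted $\nabla f(y)$.
- At *jump* points, $f_*$ has different slopes $p^\pm$ on the two sides of a hyperplane with unit normal $\nu$.

The jump set $J$ is rectifiable with normal $\nu$, and on it $D^2f=(p^+-p^-)\otimes\nu\,\mathcal H^{d-2}$. At almost every point of $J$, the measures $|D^2f_{y,h}|$ converge weakly to $|D^2f_*|$.

Thus $\mathcal B$ has a tangent wedge of interior angle $\theta\in(0,2\pi)$ at $\mathcal H^{d-2}$-almost every boundary point. The *edge set* $\Sigma$ is the set where $\theta\neq\pi$. On the regular points we define the signed measure
$$dM=\Big(I-\frac{\nabla f\otimes\nabla f}{1+|\nabla f|^2}\Big):D^2f ,\tag{1}$$
and lift it to the boundary. For a smooth boundary, $dM$ is the sum of the principal curvatures times the area element. In general it may have a singular part. Its independence of the coordinates follows from (9) below.

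Let $\mathcal B$ be invariant under a finite group $\mathcal G\subset O(d)$. An irreducible representation (irrep) $\alpha$ has dimension $d_\alpha$ and character $\chi^\alpha$. Let $\rho^\alpha(k)$ be the density of its wave numbers, counted with degeneracy. To give a precise meaning to the mean density, we test $\rho^\alpha$ against the space $\mathcal S$ of real even Schwartz functions. For $\varphi\in\mathcal S$ put
$$w_m=(2\pi)^{-m}\int_{\mathbb R^m}\varphi(|\xi|)\,d\xi,\qquad w_0=\varphi(0).$$
We shall prove that, as $h\to0$,
$$\int\varphi(hk)\rho^\alpha(k)\,dk=\sum_{j=0}^2A_j^\alpha\,w_{d-j}\,h^{j-d}+o(h^{2-d}),\tag{2}$$
with the coefficients given in (18)–(20). The choice $\varphi(s)=e^{-s^2}$ gives the heat trace at time $h^2$.

Let $K_h$ be the kernel of $\varphi(h\sqrt H)$. By the usual projector formula, the left side of (2) equals
$$\frac{d_\alpha}{|\mathcal G|}\sum_{g\in\mathcal G}\chi^\alpha(g)\int_{\mathcal B}K_h(gx,x)\,dx.\tag{3}$$
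As in [1], we sort the elements by their fixed space $F_g$. Three types will contribute:

(*i*) the identity, for which we need three terms;

(*ii*) the reflections, with $\dim F_g=d-1$, for which we need two;

(*iii*) the rotations by an angle $\beta_g$, with $\dim F_g=d-2$, for which we need one.

The identity is the hardest case. We shall show that the local error of the two-term formula is linear in $D^2f$, up to a remainder which survives only on the edges.

We begin with four general properties. Write $\|\varphi\|=\max_{j\le N}\sup_s(1+|s|)^N|\varphi^{(j)}(s)|$, where $N$ depends only on $d$ and may be increased finitely many times. Let $\mathcal S_1$ consist of the $\varphi\in\mathcal S$ whose Fourier transform is supported in $[-1,1]$.

**(a) Size.** In a bounded Lipschitz domain or a Lipschitz graph domain, the heat kernel is at most $C\max(1,t^{-d/2})$ [12, §§2.3–2.4]. The spectral theorem then gives
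$$|K_h|\le C\|\varphi\|\max(1,h^{-d}).$$
For $\Omega_f$, the constant depends only on $d$ and the Lipschitz constant.

**(b) Locality.** If $\varphi\in\mathcal S_1$, finite propagation speed for $\cos(\tau\sqrt H)$ shows that $K_h(x,\cdot)$ is supported within distance $h$ of $x$, and is unaffected by changes of the domain farther away (cf. [13]). For general $\varphi\in\mathcal S$, cut off $\hat\varphi$ smoothly at $|\tau|\sim r/h$ and apply (a) to the rest. For $h\le\min(1,r)$, the same statements then hold with distance $r$, up to errors $O(h^{-d}(h/r)^n)$ for every $n$.

**(c) Continuity.** Suppose $f_j\to f$ locally uniformly, with a common Lipschitz constant, and $\nabla f_j\to\nabla f$ in $L^1_{\rm loc}$. Then the kernels $K_1$ converge locally uniformly in $\Omega_f\times\Omega_f$.

Indeed, the substitution $s=z-f_j(y)$ preserves volume and puts all the operators on a half-space, with a common form domain. Their coefficient matrices $a_j$ are uniformly elliptic and converge boundedly and locally in measure to a matrix $a_\infty$. Hence
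$$\|(H_j+1)^{-1}u-(H+1)^{-1}u\|_2\le C\|(a_j-a_\infty)\nabla(H+1)^{-1}u\|_2\to0,$$
and the kernels converge weakly. They are locally equicontinuous, by (a) applied to $s^{2n}\varphi(s)$ and interior elliptic regularity.

**(d) Change of test function.** Let $r(\varphi,h)$ be a linear functional of the function $\varphi(h\,\cdot)$, bounded as in (a). Suppose that
$$|r(\varphi,h)|\le C\|\varphi\|h^{2-d}\qquad(h\le1)\tag{4}$$
for $\varphi\in\mathcal S_1$. Then (4) holds on $\mathcal S$. If moreover $h^{d-2}r\to Aw_{d-2}$ for a constant $A$, either for $\varphi=e^{-s^2}$ or for all $\varphi\in\mathcal S_1$, then this limit holds on all of $\mathcal S$.

To see this, decompose $\hat\varphi$ dyadically. This gives $\varphi(s)=\sum_{j\ge0}\varphi_j(2^js)$, with $\varphi_j\in\mathcal S_1$ and $\sum\|\varphi_j\|$ bounded by a higher norm of $\varphi$. Each term $r(\varphi_j,2^jh)$ is at most $C\|\varphi_j\|h^{2-d}$, by (4) if $2^jh\le1$ and by the assumed bound otherwise. This proves (4) on $\mathcal S$.

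The functions for which the limit holds therefore form a closed, dilation-invariant subspace of $\mathcal S$. The dilates of $\mathcal S_1$ are dense. So is the span of the Gaussians: an even tempered distribution annihilating every $e^{-ts^2}$ annihilates all even Hermite functions, and so vanishes.

We next compute two constants for a plane sector $T$ of angle $\theta$. Its heat kernel at time 1 is [14]
$$P(x,x')=\tfrac12e^{-(r^2+r'^2)/4}\sum_jI_{j\pi/\theta}(rr'/2)\,e_j(\vartheta)e_j(\vartheta'),$$
where the $e_j$ are the normalized angular sines ($j\ge1$) or cosines ($j\ge0$). Let $g$ be the reflection in the bisector, $\Pi$ the projection on its axis, and $P^0$ the free heat kernel. Then
$$\int_0^\infty\Big[r\int_0^\theta P(x,x)\,d\vartheta-\frac{\theta r}{4\pi}-\frac{\epsilon}{4\sqrt\pi}\Big]dr=c(\theta):=\frac{\pi^2-\theta^2}{24\pi\theta},\tag{5}$$
$$\int_{\mathbb R^2}\big[1_T(x)P(gx,x)-1_T(\Pi x)P^0(gx,x)\big]dx=\frac{\epsilon\pi}{8\theta}.\tag{6}$$
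Both integrals converge absolutely, by (b) and comparison with the plane or a half-plane. To evaluate them, insert the factor $e^{-(\cosh\tau-1)r^2/2}$ and use $\int_0^\infty e^{-u\cosh\tau}I_\nu(u)\,du=e^{-\nu\tau}/\sinh\tau$. The sums over $j$ become geometric, with alternating signs in (6). The results are
$$\frac{\coth(\pi\tau/2\theta)+\epsilon}{4\sinh\tau}-\frac{\theta}{4\pi(\cosh\tau-1)}-\frac{\epsilon}{8\sinh(\tau/2)}$$
and
$$\frac{1+\epsilon\tanh(\pi\tau/2\theta)}{4\sinh\tau}-\frac1{4\sinh\tau}.$$
Letting $\tau\to0$ gives (5), which is the classical corner constant, and (6).

We now treat the identity. Fix $\varphi\in\mathcal S_1$ and a number $L$, and let $f$ have Lipschitz constant less than $L$. In $\Omega_f$ put
$$e_f(y,s)=K_1(x,x)-w_d,\qquad x=(y,f(y)+s).$$
This function is bounded and vanishes for $s>L+1$. If $f$ is affine with slope $p$, the method of images is exact and gives
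$$\int_0^\infty e_f\,ds=\frac\epsilon4w_{d-1}\sqrt{1+|p|^2},\qquad\int_0^\infty s\,e_f\,ds=\frac{\epsilon}{8\pi}w_{d-2}(1+|p|^2).\tag{7}$$
Choose a smooth even $\eta\ge0$ of integral 1, supported in the unit ball. The local error of the two-term formula is
$$W(f)=\int\eta(y)\Big[\int_0^\infty e_f(y,s)\,ds-\frac\epsilon4w_{d-1}\sqrt{1+|\nabla f|^2}\Big]dy.$$
It vanishes for affine $f$. Set $Q=(-4,4)^{d-1}$ and $p(f)=\int\eta\nabla f$.

**Lemma.** *There is a matrix function $\kappa_p(y)$, jointly continuous for $|p|\le L$, bounded by $C\|\varphi\|$ and supported in a fixed compact subset of $Q$, such that*
$$W(f)=\int_Q\kappa_{p(f)}:D^2f+E(f),\qquad|E(f)|\le C\|\varphi\|\,\|\nabla f-p(f)\|_{L^d(Q)}\,|D^2f|(Q).\tag{8}$$
*The constant $C$ depends only on $d$, $L$ and $\eta$.*

No smallness of $\nabla f-p(f)$ is assumed. This matters because sharp edges may accumulate at regular points.

*Proof.* Normalize $\|\varphi\|=1$ and write $p=p(f)$. Choose $\zeta\in C_c^\infty(Q)$ equal to 1 for $|y|\le3$, and put
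$$b=\zeta\cdot\Big(f-\int\eta f-p\cdot y\Big),\qquad\sigma=\|\nabla f-p\|_{L^2(Q)}.$$
Poincaré's inequality gives $|\nabla b|\le C$ and $\|\nabla b\|_2\le C\sigma$.

Extend $b$ with period 8 in each variable and let $R=2L+4$. Let $H_1$ be the Laplacian of the periodic slab $0<s<R$, where $s=z-p\cdot y-b(y)$, with our boundary condition on both faces. Let $H_0$ be the same operator for $b=0$. In the coordinates $(y,s)$, both act on $(\mathbb R^{d-1}/8\mathbb Z^{d-1})\times(0,R)$.

The forms $q_i$ of $H_i+1$ have the same domain and are uniformly equivalent to the squared $H^1$ norm. Their difference is
$$q_1(u,v)-q_0(u,v)=\langle\nabla u,a\nabla v\rangle,\qquad|a|\le C|\nabla b|.$$
The matrix $a$ is linear in $\nabla b$, with coefficients polynomial in $p$, up to $O(|\nabla b|^2)$.

Put $\Phi(\lambda)=\varphi(\sqrt{\lambda-1})$. Let $\omega(y,s)$ be $\eta(y)$ times a smooth cutoff equal to 1 for $s\le L+1$ and to 0 for $s\ge L+2$. By (b) and (7),
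$$W(f)=\operatorname{Tr}\,\omega\big[\Phi(H_1+1)-\Phi(H_0+1)\big]+O(\sigma^2).$$
The area term has no first-order contribution, because $\int\eta(\nabla f-p)=0$.

Let $(\lambda_m,u_m)$ and $(\mu_l,v_l)$ be the orthonormal eigenpairs of $H_0+1$ and $H_1+1$. By min–max, each operator has $O(\Lambda^{d/2})$ eigenvalues below $\Lambda$. Up to normalization, the $u_m$ are
$$e^{i\xi\cdot Y}\sin(j\pi s/R)\quad\text{or}\quad e^{i\xi\cdot Y}\cos(j\pi s/R),\qquad Y=y+\frac{ps}{1+|p|^2},\quad\xi\in\tfrac\pi4\mathbb Z^{d-1}.$$
They and the $\lambda_m$ are continuous in $p$, and $|\nabla u_m|\le C\lambda_m^{1/2}$.

The coefficients of $\omega$ in the system $e^{i\xi\cdot Y}\cos(j\pi s/R)$ are $O((1+|\xi|)^{-d}(1+j)^{-2})$. Each function of this system couples $u_m$ to at most two modes. The Hermitian matrix $\omega_{mn}=\langle u_m,\omega u_n\rangle$ therefore satisfies $\sum_n|\omega_{mn}|\le C$.

Define
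$$t_{ml}=(\mu_l-\lambda_m)\langle u_m,v_l\rangle=\langle\nabla u_m,a\nabla v_l\rangle,\qquad\gamma_{ml}=\frac{|t_{ml}|}{\lambda_m\mu_l^{1/2}}.$$
We claim that
$$\sum_l\gamma_{ml}^2\le C\sigma^2,\qquad\sum_m\gamma_{ml}^2\le C\sigma^2\mu_l^{d/2}.$$
Bessel's inequality for $q_1$ gives $\sum_l|t_{ml}|^2/\mu_l\le C\|a\nabla u_m\|_2^2\le C\lambda_m\sigma^2$, which proves the first bound. Bessel's inequality for $q_0$ gives $\sum_m|t_{ml}|^2/\lambda_m\le C\|a\nabla v_l\|_2^2$.

To estimate this last norm, write $v_l=v'+v''$, where $v'$ contains the modes $u_m$ with $\lambda_m\le C_1\mu_l$. By Cauchy–Schwarz, $\|\nabla v'\|_\infty^2\le C\mu_l^{1+d/2}$. Testing the eigenvalue equation against $v''$ gives, for a large fixed $C_1$,
$$q_1(v'',v'')+\langle\nabla v'',a\nabla v'\rangle=\mu_l\|v''\|_2^2\le C_1^{-1}q_0(v'',v'')\le\tfrac12q_1(v'',v'').$$
Hence $\|\nabla v''\|_2\le C\|a\nabla v'\|_2$. It follows that $\|a\nabla v_l\|_2^2\le C\sigma^2\mu_l^{1+d/2}$, which proves the second bound.

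We now expand with divided differences, as is usual in the theory of operator integrals [15]. In the absolutely convergent sum
$$\operatorname{Tr}\,\omega\Phi(H_1+1)=\sum_{m,n,l}\omega_{mn}\langle v_l,u_m\rangle\langle u_n,v_l\rangle\Phi(\mu_l),$$
insert Newton's identity
$$\Phi(\mu)=\Phi(\lambda_m)+\Phi[\lambda_m,\lambda_n](\mu-\lambda_m)+\Phi[\lambda_m,\lambda_n,\mu](\mu-\lambda_m)(\mu-\lambda_n).$$
Summing first over $l$, we find that the difference of the two traces is exactly
$$\sum_{m,n}\omega_{mn}\Phi[\lambda_m,\lambda_n]\langle\nabla u_n,a\nabla u_m\rangle+\sum_{m,n,l}\omega_{mn}\Phi[\lambda_m,\lambda_n,\mu_l]\,\overline{t_{ml}}\,t_{nl}.$$

For $1\le x_1\le x_2\le x_3$ we have
$$|\Phi[x_1,x_2]|\le\frac{Cx_1^{-d-1}}{x_1x_2},\qquad|\Phi[x_1,x_2,x_3]|\le\frac{Cx_1^{-d-1}}{x_1x_2x_3}.$$
When the largest argument is at most $2x_1$, this follows from the mean value theorem. Otherwise it follows from the recursive definition. The triple sum is therefore bounded by
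$$C\sum_{m,n,l}|\omega_{mn}|\big(\lambda_m^{-d-1}+\lambda_n^{-d-1}+\mu_l^{-d-1}\big)\gamma_{ml}\gamma_{nl}\le C\sigma^2\Big(\sum_m\lambda_m^{-d-1}+\sum_l\mu_l^{-d/2-1}\Big)\le C\sigma^2.$$

In the double sum, the series $\sum\omega_{mn}\Phi[\lambda_m,\lambda_n]\,\overline{\nabla u_n}\otimes\nabla u_m$ converges uniformly in $(p,y,s)$. Indeed, the terms with $\max(\lambda_m,\lambda_n)>\Lambda$ add up to $O(\Lambda^{-1/2})$. Consequently
$$W(f)=\int_Q G_p\cdot\nabla b\,dy+O(\sigma^2),$$
with $G_p(y)$ bounded and jointly continuous.

With $G_p$ held fixed, this integral is a linear functional of $f$ which annihilates affine functions. It has the form $\int(G'_pf+G''_p\cdot\nabla f)$, with continuous coefficients compactly supported in $Q$.

A function in $C_c(Q)$ with zero integral is the divergence of a field in $C_c(Q)$. The field is obtained linearly and boundedly by integrating in one variable at a time. Apply this first to $G'_p$, and then to each resulting coefficient of $\nabla f$. The required integrals vanish because the functional annihilates constants and linear functions. Integration by parts turns the functional into $\int\kappa_p:D^2f$.

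Finally, Hölder's inequality and the Sobolev–Poincaré inequality for functions of bounded variation give
$$\sigma^2\le\|\nabla f-p\|_{L^d(Q)}\|\nabla f-p\|_{L^{d/(d-1)}(Q)}\le C\|\nabla f-p\|_{L^d(Q)}|D^2f|(Q).\qquad\square$$

Adding up these local errors gives the contribution of the identity.

**Proposition.** *Let $f$ be Lipschitz with $D^2f$ a locally finite measure. For $\psi\in C_c^\infty(\mathbb R^d)$ and $\varphi\in\mathcal S$, put*
$$r(\varphi,h)=\int_{\Omega_f}\psi\,\big[K_h(x,x)-w_dh^{-d}\big]dx-\frac\epsilon4w_{d-1}h^{1-d}\int_{\partial\Omega_f}\psi.$$
*Then (4) holds and, with $n$ the inward normal,*
$$h^{d-2}r\to w_{d-2}\Big[\frac{\epsilon}{8\pi}\int_{\partial\Omega_f}\partial_n\psi+\frac1{12\pi}\int\psi\,dM+\int_\Sigma\psi\,c(\theta)\,d\mathcal H^{d-2}\Big].\tag{9}$$

*Proof.* By (d) we may assume $\varphi\in\mathcal S_1$. Put $\psi_0(y)=\psi(y,f(y))$ and
$$V_h(y)=\int_0^\infty e_{f_{y,h}}(0,s)\,ds-\frac\epsilon4w_{d-1}\sqrt{1+|\nabla f(y)|^2}.$$
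Scaling and Taylor's formula in $z$ give
$$h^{d-2}r=\frac1h\int\psi_0V_h\,dy+\int\partial_z\psi(y,f(y))\int_0^\infty s\,e_{f_{y,h}}(0,s)\,ds\,dy+O(h\|\varphi\|).\tag{10}$$
The second term is $O(\|\varphi\|)$. By (c) and (7) it tends to $\epsilon w_{d-2}/8\pi$ times
$$\int(1+|\nabla f|^2)\,\partial_z\psi\,dy=\int_{\partial\Omega_f}\partial_n\psi+\int\nabla f\cdot\nabla\psi_0\,dy=\int_{\partial\Omega_f}\partial_n\psi-\int\psi_0\operatorname{tr}D^2f.\tag{11}$$

In the first term of (10), replace $V_h(y)$ by its average $\int\eta(v)V_h(y+hv)\,dv=W(f_{y,h})$. The error is
$$\int V_h(y)\int\eta(v)\,\frac{\psi_0(y)-\psi_0(y-hv)}h\,dv\,dy.$$
It is $O(\|\varphi\|)$. It tends to zero because $\eta$ is even and the Lipschitz function $\psi_0$ is differentiable almost everywhere.

Write $D^2f=S\,|D^2f|$. Since $D^2f_{y,h}(A)=h^{2-d}D^2f(y+hA)$, the Lemma and Fubini's theorem give
$$\frac1h\int\psi_0(y)W(f_{y,h})\,dy=\int\Gamma_h\,d|D^2f|,\tag{12}$$
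where
$$\Gamma_h(y)=\int_Q\psi_0(y-hv)\Big[\kappa_{p(\tilde f)}(v):S(y)+\frac{E(\tilde f)}{|D^2\tilde f|(Q)}\Big]dv,\qquad\tilde f=f_{y-hv,h},\tag{13}$$
with the convention $0/0=0$. By (8), $\Gamma_h$ is bounded by $C\|\varphi\|$, and for $h\le1$ it has support in a fixed compact set. This proves (4).

It remains to find the pointwise limit of $\Gamma_h$, in the spirit of the blow-up method [16]. At a regular point, $p(\tilde f)\to\nabla f(y)$ and $\|\nabla\tilde f-p(\tilde f)\|_{L^d(Q)}\to0$. The quotient in (13) then tends to zero, and
$$\Gamma_h(y)\to\psi_0(y)\Big(\int\kappa_{\nabla f(y)}\,dv\Big):S(y).$$

At almost every jump point, $\tilde f$ tends to $f_*(\cdot-v)$ plus a constant. The ridge of this limit passes through $v\in Q$ and meets $\partial Q$ in an $\mathcal H^{d-2}$-null set. Hence $|D^2\tilde f|(Q)$ tends to the corresponding mass of the limit, which is positive. Also $W(\tilde f)$ converges by (c), and $\int\kappa_{p(\tilde f)}:D^2\tilde f$ converges by weak convergence of the Hessians. So $E(\tilde f)$ converges, and $\Gamma_h(y)$ tends to $\psi_0(y)$ times a number determined by $f_*$.

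Dominated convergence in (12), together with (11), now gives
$$\lim h^{d-2}r=\frac{\epsilon w_{d-2}}{8\pi}\int_{\partial\Omega_f}\partial_n\psi+\int_{\rm regular}\psi_0\,B(\nabla f):D^2f+\int_J\psi_0\,\Gamma(f_*)\,d\mathcal H^{d-2}.\tag{14}$$
Here $B$ is continuous and may be taken symmetric. For given $\varphi$ and $L$, the functions $B$ and $\Gamma$ are independent of $f$ and $\psi$. Two special cases therefore determine them.

For smooth $f$ and $\varphi=e^{-s^2}$, formula (9) is the known weighted heat coefficient [4], transferred to $\Omega_f$ by (b). By (4) and (d), it holds for smooth $f$ and every $\varphi$. The slope $p$, with $|p|<L$, and the Hessian can be prescribed freely at a point. Comparison with (14) gives
$$B(p)=\frac{w_{d-2}}{12\pi}\Big(I-\frac{p\otimes p}{1+|p|^2}\Big).$$

Next take $f=f_*$, so that $\Omega_f$ is a sector times $\mathbb R^{d-2}$. Let $\psi$ be a radial function in the sector times a function along the edge. For the Gaussian, (9) follows from (5), and (d) extends it to every $\varphi$. Thus $\Gamma(f_*)$ is $w_{d-2}c(\theta)$ times the Jacobian of the map lifting the ridge to the graph. The area formula for the rectifiable set $J$ turns (14) into (9). $\square$

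Apply the Proposition to a smooth partition of unity on $\overline{\mathcal B}$, using (b) to replace $\mathcal B$ by a graph domain or by $\mathbb R^d$. The terms containing $\partial_n\psi$ cancel in the sum. This settles case (*i*).

For $g\ne e$, let $m=\dim F_g$, let $\Pi$ be the orthogonal projection on $F_g$, and let $K_h^0$ be the free kernel. Integration over $F_g^\perp$ gives
$$\int_{\mathcal B}K_h(gx,x)\,dx=\frac{w_mh^{-m}\,|\mathcal B\cap F_g|}{\big|\det(1-g)|_{F_g^\perp}\big|}+\int X_h\,dx,\tag{15}$$
where
$$X_h(x)=1_{\mathcal B}(x)K_h(gx,x)-1_{\mathcal B}(\Pi x)K_h^0(gx,x).$$
Here $|\mathcal B\cap F_g|$ is $m$-dimensional volume, or the number of points if $m=0$. The determinant is 2 for a reflection and $4\sin^2(\beta_g/2)$ for a rotation. For $\varphi\in\mathcal S_1$, property (b) shows that $X_h$ vanishes unless $x$ is within $Ch$ of both $F_g$ and $\partial\mathcal B$.

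These two sets meet transversally. At a boundary point of a Lipschitz domain, the nonzero vectors which can serve as the positive $z$ direction form a nonempty open convex cone [17]. At a point of $F_g$ this cone is invariant under $g$, so averaging over the powers of $g$ yields such a vector in $F_g$.

In the corresponding coordinates, $F_g\cap\partial\mathcal B$ is a Lipschitz graph of dimension $m-1$; for $m=0$ the intersection is empty. For small $h$, the function $X_h$ is supported within $Ch$ of this intersection, on a set of volume $O(h^{d-m+1})$. By (a),
$$\int|X_h|\,dx\le C\|\varphi\|h^{1-m}.\tag{16}$$
With (d), this settles case (*iii*) and shows that elements with $m\le d-3$ do not contribute.

For a reflection we need the limit of $h^{d-2}\int X_h$. In the coordinates just chosen, write $y=(y_1,y')$ and $F_g=\{y_1=0\}$. For almost every $y'$, the function $f(0,\cdot)$ is differentiable at $y'$, and $\mathcal B$ has a tangent wedge $T$ at $x_0=(0,y',f(0,y'))$.

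This wedge is invariant under $g$, and $T\cap F_g$ is a half-space of $F_g$. If $\theta\neq\pi$, the edge of $T$ is an invariant subspace, so it either lies in $F_g$ or contains the normal to $F_g$. In the second case $T\cap F_g$ would be a wedge of angle $\theta$, which is excluded. Thus $F_g$ bisects $T$. If $\theta=\pi$, the same is true with $F_g\cap\partial T$ as the edge.

Substitute $x=x_0+h(u,0,s)$, so that $dx=h^2\,du\,ds\,dy'$. The function $h^dX_h$ is bounded and has bounded support in $(u,s)$. By (b) and (c), applied in an admissible chart, it converges almost everywhere to the function $X_1$ of the wedge $T$.

The $(u,s)$ integral of this limit is $\sqrt{1+|\nabla_{y'}f|^2}$ times its integral over a plane orthogonal to the edge. By (a) and (b), the latter integral is a continuous linear functional of $\varphi\in\mathcal S$. By (6) and scaling, it equals $w_{d-2}\,\epsilon\pi/8\theta$ for all Gaussians, and hence for all $\varphi$. A partition of unity and dominated convergence give
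$$h^{d-2}\int X_h\,dx\to\epsilon\,w_{d-2}\int_{F_g\cap\partial\mathcal B}\frac{\pi}{8\theta}\,d\mathcal H^{d-2}.\tag{17}$$
By (16) and (d), this holds on all of $\mathcal S$. Inserting the three cases in (3) completes the proof of our main result.

**Theorem.** *For every admissible billiard, either boundary condition, every irrep $\alpha$ and every $\varphi\in\mathcal S$, the expansion (2) holds with*
$$A_0^\alpha=\frac{d_\alpha^2}{|\mathcal G|}\,|\mathcal B|,\tag{18}$$
$$A_1^\alpha=\frac{d_\alpha^2}{|\mathcal G|}\,\frac{\epsilon|\partial\mathcal B|}4+\frac{d_\alpha}{|\mathcal G|}\sum_{g\ \rm refl.}\chi^\alpha(g)\,\frac{|\mathcal B\cap F_g|}2,\tag{19}$$
$$\begin{aligned}A_2^\alpha={}&\frac{d_\alpha^2}{|\mathcal G|}\Big[\frac{M(\partial\mathcal B)}{12\pi}+\int_\Sigma\frac{\pi^2-\theta^2}{24\pi\theta}\,d\mathcal H^{d-2}\Big]+\frac{d_\alpha}{|\mathcal G|}\sum_{g\ \rm rot.}\chi^\alpha(g)\,\frac{|\mathcal B\cap F_g|}{4\sin^2(\beta_g/2)}\\&+\epsilon\,\frac{d_\alpha}{|\mathcal G|}\sum_{g\ \rm refl.}\chi^\alpha(g)\int_{F_g\cap\partial\mathcal B}\frac{\pi}{8\theta}\,d\mathcal H^{d-2}.\end{aligned}\tag{20}$$

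The estimate (4) involves only one norm of $\varphi$. By approximation, (2) therefore also holds for the Riesz means $\varphi(s)=(1-s^2)_+^\gamma$, once $\gamma$ exceeds a constant depending only on $d$.

In three dimensions the mean density is
$$\bar\rho^\alpha(k)=\frac{A_0^\alpha k^2}{2\pi^2}+\frac{A_1^\alpha k}{2\pi}+\frac{A_2^\alpha}\pi .$$
This proves the volume, surface and rotation formulae of [1]. The remaining term of [1] is proportional to the perimeter of each mirror section, and (20) shows that this perimeter must be weighted by $\pi/\theta$. The two formulae agree when the edges lying in mirrors have zero total length.

In the plane, $A_2^\alpha$ is the constant term of the mean staircase, one order beyond [1]. The total turning of the boundary gives $M(\partial\mathcal B)+\sum_\Sigma(\pi-\theta)=2\pi\chi_E$, where $\chi_E$ is the Euler characteristic. The square bracket in (20) becomes
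$$\frac{\chi_E}6+\sum_\Sigma\frac{(\pi-\theta)^2}{24\pi\theta}.$$
In particular, the spectrum of an arbitrary convex plane billiard determines whether its boundary has a corner. For piecewise smooth boundaries this was shown in [18,7].

The remainder in (2) cannot be improved, even for convex Dirichlet billiards with trivial group. Take $\varphi=e^{-s^2}$, and let $R_h(\mathcal B)$ be $h^{d-2}$ times the trace minus its first two terms. For fixed $h$ this is continuous on the Baire space of convex bodies with interior, by domain monotonicity, scaling, and continuity of volume and area. Given any positive function $\delta(h)\to0$, the sets
$$\mathcal X_n=\{\mathcal B:\ |R_h-R_{h'}|\le n(\delta(h)+\delta(h'))\ \text{ for all }h,h'\le1/n\}$$
are closed. The restriction of $A_2$ to $\mathcal X_n$ is continuous, being a uniform limit.

However, $A_2$ is discontinuous at every polytope; this is the heat trace anomaly discussed in [19]. The integral of mean curvature is proportional to an intrinsic volume, so along smooth convex approximations $A_2$ tends to $\int_\Sigma(\pi-\theta)/12\pi$. This falls short of its value at the polytope by $\int_\Sigma(\pi-\theta)^2/24\pi\theta>0$. Since polytopes are dense, each $\mathcal X_n$ is nowhere dense. For a generic convex billiard, the remainder is therefore not $O(h^{2-d}\delta(h))$.

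Some hypothesis beyond Lipschitz regularity is also necessary, since in that class the two-term remainder need not be $O(h^{2-d})$ [8–10]. For convex Neumann billiards, Frank and Larson [10] bound the two-term heat remainder by $O(h^{3/2-d-\delta})$ for every $\delta>0$. The Theorem gives its exact order and coefficient for each fixed billiard. It does not replace their estimate, which is uniform in the domain.

Several constants in (18)–(20) are familiar from more regular settings. The curvature and edge constants appear in [3–7]. The leading projected term on bounded domains is treated in [20]. The interior fixed-point terms appear in [21] for smooth manifolds and in [22] for smooth potentials. The constant (6) is also a difference of the pure and mixed corner constants of a half-sector, so for plane curvilinear polygons (17) can be deduced from [7]. What is new here is the proof that these local terms give the whole third coefficient, in every dimension and without piecewise smoothness.

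The need for the weight $\pi/\theta$ can be checked exactly on the unit cube. Let $g$ exchange two coordinates. Only product eigenfunctions with the two corresponding indices equal contribute to the trace, and Poisson summation gives
$$\sum_{m,l}e^{-\pi^2t(2m^2+l^2)}=\Big(\frac1{\sqrt{8\pi t}}+\frac\epsilon2\Big)\Big(\frac1{\sqrt{4\pi t}}+\frac\epsilon2\Big)+O(t^\infty).$$
The coefficient of $(4\pi t)^{-1/2}$ is $\epsilon(4+2\sqrt2)/8$. The mirror section is bounded by two cube edges, where $\theta=\pi/2$, and two face diagonals, where $\theta=\pi$. Formula (17) gives exactly this value, whereas the unweighted perimeter gives $\epsilon(2+2\sqrt2)/8$.

Consider finally the icosahedron of unit edge studied in [1]. Its rotation group contains no reflection, so the three terms used there for that group are confirmed. Its full group, of order 120, has 15 reflections. Each mirror section is bounded by four face altitudes and two edges, of dihedral angle $\theta_0=\arccos(-\sqrt5/3)$.

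The perimeter $2\sqrt3+2\approx5.464$ must therefore be replaced by $2\sqrt3+2\pi/\theta_0\approx6.069$. With $g$ any of the reflections, the mean staircase changes by
$$\epsilon\,d_\alpha\chi^\alpha(g)\,\frac{\pi/\theta_0-1}{32\pi}\,k\approx0.0030\,\epsilon\,d_\alpha\chi^\alpha(g)\,k.$$
This is a small fraction of a level over the range examined in [1], but it grows without bound whenever $\chi^\alpha(g)\ne0$. The constant fitted numerically in [1] belongs to the fourth order in three dimensions and is not evaluated here.
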